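\documentclass[oneside]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}
\setlist[enumerate, 1]{label=\upshape (\arabic*)}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\Fin}{\mathsf{F}}
\newcommand{\Caps}{\mathsf{C}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\Tone}{\mathsf{T}_1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
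\newcommand{\cN}{\mathcal{N}}
\newcommand{\cl}{\operatorname{cl}}

\title{A Poset Duality for All $\Tone$ Compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Posets, Spectra, Compacta, Wallman Duality, Quasi-Polish Spaces}
\subjclass[2020]{06A07, 54D30, 54D70, 54H05, 54H10}

\begin{document}

\begin{abstract}
Barto\v{s}, Bice and Vignati showed that their spectrum gives an equivalence between regular prime $\omega$-posets and metrisable compacta. We extend it to an equivalence between all posets and all $\Tone$ compacta with all continuous maps. This requires posets that are not prime and an infinitary axiom on morphisms, and we prove that neither can be avoided. A Stone space is the spectrum of a prime poset exactly when it has what we call a Lebesgue $\pi$-base, and a separable $\Tone$ compactum has a cap-basis exactly when it is second countable. The continuous maps into a second countable $\Tone$ compactum admit a Borel description exactly when that compactum is quasi-Polish.
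\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background}

Wallman \cite{Wallman} recovered any $\Tone$ compactum from the finite covers in a subbasis, and several dualities have grown out of this idea. Those of Caramello \cite[\S3.3]{Caramello} and Maruyama \cite{Maruyama} handle all continuous maps, using the whole frame of open sets. Bice and Kubi\'s \cite{BK} work with semilattice subbases and relations between them. Gehrke, Pozzan and Viale \cite{GPV} give a first order description of the lattice morphisms dual to closed continuous maps, as well as an explicit algebraic description of the frame morphisms in Maruyama's duality.

Barto\v{s}, Bice and Vignati \cite{BBV} use much less structure. They read off the covers from a bare partial order, and so attach a $\Tone$ compactum $\Sp\PP$, the \emph{spectrum}, to any poset $\PP$. Their main results are that every \emph{second countable} $\Tone$ compactum is the spectrum of an $\omega$-poset, and that regular prime $\omega$-posets form a category equivalent to that of \emph{metrisable} compacta. The construction has since been applied to Fra\"iss\'e limits, logic and homeomorphism groups \cite{BBV2,Malicki1,Malicki2}, always with $\omega$-posets.

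This leaves two gaps. It was not known, as far as we are aware, which spaces of uncountable weight are spectra. And even for $\omega$-posets, the equivalence omits the non-Hausdorff spaces that the construction produces. Here we close both gaps and determine what this costs.

\subsection*{Outline}

In \S\ref{Spaces} we show that every $\Tone$ compactum is a spectrum (Theorem~\ref{AllSpaces}). In \S\ref{Functoriality} we describe continuous maps by relations called \emph{fit refiners}. This gives our main result, Theorem~\ref{Main}: the spectrum is an equivalence between the category of all posets and the category of all $\Tone$ compacta. Fitness does for posets what the algebraic conditions of \cite{GPV} do for frames, and we do not claim the idea of such a condition as new.

One would like more, namely that every element of the poset represents a non-empty set (the poset is \emph{prime}), and that the axioms on morphisms mention only finite sets. Both hold in the equivalence of \cite{BBV}. In the remaining sections we prove that each is impossible in general.

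Primeness is the subject of \S\ref{Prime}. We find a topological obstruction, which rules out $2^{\omega_1}$ and turns out to be the only obstruction for Stone spaces (Theorem~\ref{Stone}). We also show that, for separable spaces, second countability is necessary as well as sufficient for having a cap-basis (Theorem~\ref{Density}).

In \S\ref{Complexity} we prove a dichotomy for countable posets (Theorem~\ref{Dichotomy}). If $\Sp\QQ$ is quasi-Polish then all hom-sets into $\QQ$ are $F_{\sigma\delta}$. Otherwise the morphisms from the binary tree to $\QQ$ already form a complete coanalytic set, and no other coding of continuous maps can make them Borel.

\subsection*{Future Work}

We do not have a topological characterisation of the spectra of prime posets beyond Stone spaces. Proposition~\ref{WallmanType} shows that any such characterisation will involve the question of which compactifications are of Wallman type. We also do not know whether every spectrum of a prime poset is the spectrum of a cap-determined one.

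\section{Spaces as Spectra}\label{Spaces}

We first recall the spectrum, extend the notion of a cap to formal intersections, and then determine which spaces arise.

\subsection{Preliminaries}

Compacta are not assumed to be Hausdorff. We write $\mathsf{P}X$ and $\Fin X$ for the families of all subsets and all finite subsets of $X$. The following notions are from \cite{BBV}, whose arXiv numbering we use.

Let $\PP$ be a poset. For $E\subseteq\PP$, the set of elements above some member of $E$ is denoted by $E^\leq$. We say $B$ \emph{refines} $C$ if each member of $B$ is below a member of $C$. A \emph{band} is a finite set $B\subseteq\PP$ such that every element of $\PP$ is comparable with a member of $B$. A \emph{cap} is a set refined by a band, and $\Caps\PP$ is the family of caps. A \emph{selector} is a set that meets every cap. The \emph{spectrum} $\Sp\PP$ is the set of minimal selectors, with the topology generated by the sets
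\[p^\in=\{S\in\Sp\PP:p\in S\}.\]
For $G\subseteq\PP$ we put $G^\in=\bigcup_{g\in G}g^\in$.

By \cite[Propositions 2.2, 2.3 and 2.8]{BBV}, every selector contains a minimal one, minimal selectors are up-sets, $\Sp\PP$ is a $\Tone$ compactum, and $G$ is a cap iff $G^\in=\Sp\PP$. Supersets of caps are caps and every cap contains a finite cap. So the selectors are the complements of the non-caps, and a selector $S$ is minimal iff
\begin{equation}\label{Minimal}
\forall s\in S\ \exists H\in\Fin(\PP\setminus S)\ (H\cup\{s\}\in\Caps\PP).
\end{equation}
Distinct minimal selectors are incomparable, so for $S\in\Sp\PP$,
\begin{equation}\label{Complement}
(\PP\setminus S)^\in=\Sp\PP\setminus\{S\}.
\end{equation}

The poset $\PP$ is \emph{prime} if every $p^\in$ is non-empty, and \emph{cap-determined} if $p^\in\subseteq q^\in$ implies $p\leq q$. Cap-determined posets are prime \cite[\S2.4]{BBV}. A \emph{cap-basis} of a space is a basis whose caps, with respect to inclusion, are exactly its covers. An \emph{$\omega$-poset} is one whose principal filters are all finite, with finitely many of each size. Such posets are countable.

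\subsection{Capping Families}

In general the sets $p^\in$ form only a subbasis, so we need their finite intersections. For $A\in\Fin\PP$ and $\cA\subseteq\Fin\PP$, let
\[[A]=\{S\in\Sp\PP:A\subseteq S\}\qquad\text{and}\qquad\Op\cA=\bigcup_{A\in\cA}[A].\]
The sets $[A]$ form a basis. For $G\subseteq\PP$ we write $\dot G=\{\{g\}:g\in G\}$, so $\Op\dot G=G^\in$.

\begin{dfn}
We call $\cA\subseteq\Fin\PP$ \emph{capping} if every subset of $\PP$ that meets all members of $\cA$ is a cap. For $\cA,\cB\subseteq\Fin\PP$ we define
\[\tag{Cap-Order}\cA\precsim\cB\quad\Leftrightarrow\quad\forall G\in\Fin\PP\ (\dot G\cup\cA\text{ is capping}\ \Rightarrow\ \dot G\cup\cB\text{ is capping}).\]
\end{dfn}

These definitions use only the order on $\PP$. On families of singletons they reduce to the caps and the cap-order of \cite{BBV}.

\begin{prp}\label{Capping}
For all $\cA,\cB\subseteq\Fin\PP$,
\[\cA\text{ is capping}\ \Leftrightarrow\ \Op\cA=\Sp\PP\qquad\text{and}\qquad\cA\precsim\cB\ \Leftrightarrow\ \Op\cA\subseteq\Op\cB.\]
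In particular, every capping family has a finite capping subfamily.
\end{prp}

\begin{proof}
Every non-cap is contained in $\PP\setminus S$, for some $S\in\Sp\PP$. Thus $\cA$ fails to be capping iff some such $\PP\setminus S$ meets every member of $\cA$, i.e.\ iff some $S\in\Sp\PP$ lies outside $\Op\cA$. The last assertion now follows from compactness, and it is also clear that $\Op\cA\subseteq\Op\cB$ implies $\cA\precsim\cB$. Conversely, if $S\in\Op\cA\setminus\Op\cB$ then \eqref{Complement} and compactness give $G\in\Fin(\PP\setminus S)$ such that $\dot G\cup\cA$ is capping. But $\dot G\cup\cB$ is not capping, as $S\notin G^\in\cup\Op\cB$.
\end{proof}

\subsection{Arbitrary Compacta}

Spectra can be recognised by Wallman's argument, as in \cite[Proposition 2.9]{BBV}.

\begin{lemma}\label{Recovery}
Let $(U_p)_{p\in\PP}$ be a subbasis of a $\Tone$ space $X$ such that $C\subseteq\PP$ is a cap iff $\bigcup_{c\in C}U_c=X$. Then $x\mapsto S_x=\{p:x\in U_p\}$ is a homeomorphism onto $\Sp\PP$ taking each $U_p$ onto $p^\in$.
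\end{lemma}

\begin{proof}
Each $S_x$ is a selector. If $S$ is any selector then $\PP\setminus S$ is not a cap, so it leaves some $x$ uncovered, and then $S_x\subseteq S$. As $X$ is $\Tone$, $S_x\subseteq S_y$ implies $x=y$. Hence $x\mapsto S_x$ is a bijection onto $\Sp\PP$, and it matches the two subbases.
\end{proof}

The finite covers in a basis need not be bands, and its bands need not be covers of any space it fails to separate. We can control both by adding elements that represent the empty set.

\begin{thm}\label{AllSpaces}
Every $\Tone$ compactum $X$ is homeomorphic to the spectrum of a poset of cardinality at most $w(X)+\aleph_0$ with no three-element chain.
\end{thm}

\begin{proof}
The empty space is the spectrum of the empty poset, so assume $X\neq\emptyset$. Let $V$ be a basis of cardinality $w(X)$. For each $F\in\Fin V$ that does not cover $X$, choose a point outside $\bigcup F$, and let $Y$ be the set of chosen points. Put
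\[\PP=V\sqcup\{0\}\sqcup(Y\times\omega),\]
where the only strict inequalities are
\[0<v\quad\text{for }v\in V,\qquad\qquad(y,n)<v\quad\text{for }y\in v\in V.\]
We claim that $C\subseteq\PP$ is a cap iff $C\cap V$ covers $X$.

If $C\cap V$ covers $X$, take a finite subcover $F$. Every member of $V$ is above $0$ and every $(y,n)$ is below a member of $F$. So $F\cup\{0\}$ is a band, and it refines $C$.

Conversely, say a band $B$ refines $C$. The members of $V$ are maximal, so $B\cap V\subseteq C$. If $B\cap V$ did not cover $X$, it would miss some $y\in Y$. As $B$ is finite, there would be $n$ with $(y,n)\notin B$, and $(y,n)$ would be comparable with no member of $B$. This contradiction proves the claim.

Now apply Lemma~\ref{Recovery} with $U_v=v$, for $v\in V$, and $U_p=\emptyset$ otherwise.
\end{proof}

\section{Functoriality}\label{Functoriality}

We now describe arbitrary continuous maps between spectra by relations.

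\begin{center}
\textbf{In this section $\PP$, $\QQ$ and $\RR$ are arbitrary posets.}
\end{center}

\subsection{Fit Refiners}

Take a relation ${\sqsupset}\subseteq\QQ\times\Fin\PP$, where $q\sqsupset A$ should be read as `$[A]$ is mapped into $q^\in$'. For $S\subseteq\PP$ and $\cB\subseteq\Fin\QQ$, put
\begin{align*}
S^\sqsubset&=\{q\in\QQ:\exists A\in\Fin S\ (q\sqsupset A)\},\\
\cB^\sqsupset&=\{A\in\Fin\PP:\exists B\in\cB\ \forall q\in B\ (q\sqsupset A)\}.
\end{align*}
For $D\subseteq\QQ$ we abbreviate $\dot D^\sqsupset$ to $D^\sqsupset$, and to $q^\sqsupset$ when $D=\{q\}$. Then, for $S\in\Sp\PP$,
\begin{equation}\label{Preimage}
S\in\Op(D^\sqsupset)\qquad\Leftrightarrow\qquad D\cap S^\sqsubset\neq\emptyset.
\end{equation}

\begin{dfn}
We call $\sqsupset$
\begin{enumerate}
\item a \emph{refiner} if $D^\sqsupset$ is capping, for every $D\in\Caps\QQ$.
\item \emph{saturated} if $\{A\}\precsim q^\sqsupset$ implies $q\sqsupset A$.
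\item \emph{fit} if, for every $q\in\QQ$ and every non-cap $G\subseteq\PP$ such that $\dot G\cup q^\sqsupset$ is capping, there is $H\in\Fin\QQ$ with
\[\tag{Fit}H\cup\{q\}\in\Caps\QQ\qquad\text{and}\qquad\dot G\cup H^\sqsupset\text{ not capping}.\]
\end{enumerate}
\end{dfn}

A non-cap $G$ stands for the non-empty closed set that it leaves uncovered. Fitness says that if this set is mapped into $q^\in$ then part of it is mapped into a closed subset $\Sp\QQ\setminus H^\in$ of $q^\in$.

\begin{prp}\label{Fit}
A relation ${\sqsupset}\subseteq\QQ\times\Fin\PP$ is a fit refiner iff $S^\sqsubset\in\Sp\QQ$, for all $S\in\Sp\PP$. In this case $\phi_\sqsupset(S)=S^\sqsubset$ defines a continuous map with $\phi_\sqsupset^{-1}[q^\in]=\Op(q^\sqsupset)$.
\end{prp}

\begin{proof}
By \eqref{Preimage} and Proposition~\ref{Capping}, $\sqsupset$ is a refiner iff $S^\sqsubset$ is a selector for every $S\in\Sp\PP$. Assume this holds.

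Say $\sqsupset$ is fit, $S\in\Sp\PP$ and $q\in S^\sqsubset$. The set $G=\PP\setminus S$ is not a cap, while $\dot G\cup q^\sqsupset$ is capping, by \eqref{Complement} and \eqref{Preimage}. Take $H$ as in (Fit). The only point that $\dot G\cup H^\sqsupset$ can leave uncovered is $S$, so $H\cap S^\sqsubset=\emptyset$. Thus $S^\sqsubset$ is minimal, by \eqref{Minimal}.

Conversely, say every $S^\sqsubset$ is minimal, $G$ is not a cap and $\dot G\cup q^\sqsupset$ is capping. Choose $S\in\Sp\PP$ disjoint from $G$. Then $S\in\Op(q^\sqsupset)$, so $q\in S^\sqsubset$. By \eqref{Minimal}, there is a finite $H$ disjoint from $S^\sqsubset$ with $H\cup\{q\}\in\Caps\QQ$. Now $\dot G\cup H^\sqsupset$ leaves $S$ uncovered, as required.

The formula for preimages is \eqref{Preimage}, and it implies continuity.
\end{proof}

\subsection{The Equivalence}

If $\sqsupset$ is saturated then $q\sqsupset A$ is equivalent to $[A]\subseteq\Op(q^\sqsupset)$, and hence is preserved when $A$ is enlarged. Taking unions of witnesses, we see that for $S\in\Sp\PP$ and $\cB\subseteq\Fin\QQ$,
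\begin{equation}\label{Preimage2}
S\in\Op(\cB^\sqsupset)\qquad\Leftrightarrow\qquad\exists B\in\cB\ (B\subseteq S^\sqsubset).
\end{equation}

Let $\mathbf{T}_\PP^\QQ$ be the set of saturated fit refiners ${\sqsupset}\subseteq\QQ\times\Fin\PP$. For ${\sqsupset}\in\mathbf{T}_\PP^\QQ$ and ${\sqsupset'}\in\mathbf{T}_\QQ^\RR$, define
\[\tag{Composition}r\mathrel{({\sqsupset'}\bullet{\sqsupset})}A\qquad\Leftrightarrow\qquad\{A\}\precsim(r^{\sqsupset'})^\sqsupset.\]

\begin{thm}\label{Main}
The class of all posets, with hom-sets $\mathbf{T}_\PP^\QQ$ and composition $\bullet$, is a category $\mathbf{T}$. The assignments $\PP\mapsto\Sp\PP$ and ${\sqsupset}\mapsto\phi_\sqsupset$ form an equivalence from $\mathbf{T}$ to the category of all $\Tone$ compacta and continuous maps. It restricts to an equivalence between $\omega$-posets and second countable $\Tone$ compacta.
\end{thm}

\begin{proof}
For continuous $\phi\colon\Sp\PP\to\Sp\QQ$, define
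\[q\sqsupset_\phi A\qquad\Leftrightarrow\qquad[A]\subseteq\phi^{-1}[q^\in].\]
As the sets $[A]$ form a basis, $\Op(q^{\sqsupset_\phi})=\phi^{-1}[q^\in]$. So $\sqsupset_\phi$ is saturated, and $S^{\sqsubset_\phi}=\phi(S)$ by \eqref{Preimage}. By Proposition~\ref{Fit}, $\sqsupset_\phi$ lies in $\mathbf{T}_\PP^\QQ$ and induces $\phi$. Conversely, if ${\sqsupset}\in\mathbf{T}_\PP^\QQ$ induces $\phi$ then $\Op(q^\sqsupset)=\phi^{-1}[q^\in]$, so saturation gives ${\sqsupset}={\sqsupset_\phi}$. Thus ${\sqsupset}\mapsto\phi_\sqsupset$ is a bijection onto the set of continuous maps.

If $\sqsupset$ and $\sqsupset'$ induce $\phi$ and $\psi$ then \eqref{Preimage2} gives
\[\Op((r^{\sqsupset'})^\sqsupset)=\phi^{-1}[\Op(r^{\sqsupset'})]=(\psi\circ\phi)^{-1}[r^\in].\]
Hence ${\sqsupset'}\bullet{\sqsupset}={\sqsupset_{\psi\circ\phi}}$. It follows that $\bullet$ is well defined and associative, with identities $\sqsupset_{\mathrm{id}}$, and that we have a fully faithful functor. It is essentially surjective by Theorem~\ref{AllSpaces}.

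Finally, spectra of countable posets are second countable, and every second countable $\Tone$ compactum is the spectrum of an $\omega$-poset \cite[Corollary 2.10]{BBV}.
\end{proof}

\begin{rmk}
The sets $p^\in$ form a basis for every $\omega$-poset \cite[Corollary 2.14]{BBV}, and also for the posets built in Theorem~\ref{AllSpaces}. A morphism out of such a poset is determined by its restriction to singletons, which is a refiner in $\QQ\times\PP$ in the sense of \cite{BBV}. On regular prime $\omega$-posets, taking the star of this restriction identifies our morphisms with their strong refiners, by \cite[Proposition 3.15 and Theorem 3.25]{BBV}. So Theorem~\ref{Main} contains their equivalence as its restriction to a full subcategory.
\end{rmk}

\subsection{Closed Maps}

Fitness quantifies over infinite sets $G$. For closed maps finite sets are enough, by the following adaptation of the closed subfit morphisms of \cite{GPV}.

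\begin{prp}\label{Closed}
For a saturated refiner ${\sqsupset}\subseteq\QQ\times\Fin\PP$, the following are equivalent.
\begin{enumerate}
\item $\sqsupset$ is fit and $\phi_\sqsupset$ is a closed map.
\item Whenever $\cG\subseteq\Fin\PP$ and $D\subseteq\QQ$ are finite and $\cG\cup D^\sqsupset$ is capping, there is a finite $\cH\subseteq\Fin\QQ$ such that $\cH\cup\dot D$ is capping and $\cH^\sqsupset\precsim\cG$.
\end{enumerate}
\end{prp}

\begin{proof}
Assume (1) and take $\cG$ and $D$ as in (2). Then $L=\phi_\sqsupset[\Sp\PP\setminus\Op\cG]$ is a closed subset of $D^\in$. Compactness gives a finite $\cH$ such that $\Op\cH$ contains $\Sp\QQ\setminus D^\in$ and misses $L$. By \eqref{Preimage2}, $\Op(\cH^\sqsupset)=\phi_\sqsupset^{-1}[\Op\cH]\subseteq\Op\cG$.

Assume (2). Take $S\in\Sp\PP$ and a minimal selector $T\subseteq S^\sqsubset$. For $q\in S^\sqsubset$, there is $G\in\Fin(\PP\setminus S)$ such that $\dot G\cup q^\sqsupset$ is capping. The resulting $\cH$ satisfies $S\notin\Op(\cH^\sqsupset)$, so no member of $\cH$ is contained in $T$, by \eqref{Preimage2}. As $\cH\cup\{\{q\}\}$ is capping, $q\in T$. Thus $S^\sqsubset=T$, and $\sqsupset$ is fit by Proposition~\ref{Fit}.

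Now take a closed $K\subseteq\Sp\PP$ and $T\in\Sp\QQ\setminus\phi_\sqsupset[K]$. By \eqref{Complement} and compactness, there is $D\in\Fin(\QQ\setminus T)$ with $K\subseteq\Op(D^\sqsupset)$. There is then a finite $\cG$ such that $\Op\cG$ misses $K$ and $\cG\cup D^\sqsupset$ is capping. For the resulting $\cH$, the set $\Op\cH$ is a neighbourhood of $T$ whose preimage lies in $\Op\cG$. So it misses $\phi_\sqsupset[K]$.
\end{proof}

Continuous maps from compacta to Hausdorff spaces are closed. Hence Theorem~\ref{Main} includes a duality for Hausdorff compacta of every weight in which the axioms on morphisms involve only finite sets.

\section{Prime Posets}\label{Prime}

The posets in Theorem~\ref{AllSpaces} are not prime. Here we examine when they can be replaced by prime ones.

\subsection{Lebesgue Families}

Recall that a \emph{$\pi$-base} is a family of non-empty open sets such that every non-empty open set contains one of them.

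\begin{dfn}
A family $\Pi$ of open subsets of $X$ is \emph{Lebesgue} if, for every open cover $\mathcal{U}$ of $X$, there is a finite family $\cE$ of non-empty open sets such that each member of $\Pi$ is contained in a member of $\mathcal{U}$ or contains a member of $\cE$.
\end{dfn}

In a metric compactum, any sequence of non-empty open sets with diameters tending to $0$ is an example, by the Lebesgue number lemma. The next two lemmas hold in every poset $\PP$.

\begin{lemma}\label{Small}
If $\cA\subseteq\Fin\PP$ is capping then there is $E\in\Fin\PP$ such that every $z\in\PP\setminus E^\leq$ is a lower bound of some $A\in\cA$.
\end{lemma}

\begin{proof}
Otherwise, for each $E\in\Fin\PP$, we can choose $z_E\notin E^\leq$ that is not a lower bound of any $A\in\cA$. Let $\mathcal{W}$ be an ultrafilter on $\Fin\PP$ containing $\{E:p\in E\}$, for every $p\in\PP$, and consider the up-set
\[T=\{p\in\PP:\{E:z_E\leq p\}\in\mathcal{W}\}.\]
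If $B$ is a band and $B\subseteq E$ then $z_E$ is below a member of $B$. As $B$ is finite, it follows that $T$ meets $B$. So $T$ is a selector. It contains a minimal selector and hence some $A\in\cA$. But then $z_E$ is a lower bound of $A$ for $\mathcal{W}$-almost all $E$, a contradiction.
\end{proof}

\begin{lemma}\label{LowerBound}
If $S\in\Sp\PP$, $A\in\Fin S$ and $F\in\Fin(\PP\setminus S)$ then $A$ has a lower bound that is not below any member of $F$.
\end{lemma}

\begin{proof}
For each $a\in A$, choose a band $B_a$ refining the cap $(\PP\setminus S)\cup\{a\}$. As $S$ is an up-set, all members of $B_a\cap S$ are below $a$. Let $E=F\cup\bigcup_{a\in A}B_a$. The finite set $E\setminus S$ misses $S$, so it is not a band. Choose $z$ incomparable with all its members.

If $z\in E^\leq$, replace $z$ by a minimal element of $E$ below it, which necessarily lies in $S$. Either way, $z$ is now below no member of $E\setminus S$ and strictly above no member of $E$. For each $a\in A$, the element $z$ is comparable with some $b\in B_a$. It follows that $z\leq b$, so $b\in S$ and $z\leq b\leq a$.
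\end{proof}

\begin{prp}\label{Obstruction}
If $\PP$ is prime then $\{p^\in:p\in\PP\}$ is a Lebesgue $\pi$-base of $\Sp\PP$.
\end{prp}

\begin{proof}
By Lemma~\ref{LowerBound}, each non-empty $[A]$ contains some $z^\in$, and $z^\in\neq\emptyset$ by primeness. Given an open cover, apply Lemma~\ref{Small} to the family of all $A$ such that $[A]$ lies in a member of the cover, and let $\cE=\{e^\in:e\in E\}$.
\end{proof}

\begin{cor}\label{Products}
No product of uncountably many Hausdorff compacta, each with at least two points, is the spectrum of a prime poset.
\end{cor}

\begin{proof}
Such a product $\prod_iX_i$ is an infinite Hausdorff space, so any $\pi$-base contains pairwise disjoint sets $(p_n)_{n\in\omega}$. Each $p_n$ contains a non-empty open box depending on finitely many coordinates. Choose a coordinate $i$ on which none of these boxes depends, and distinct $a,b\in X_i$. No $p_n$ lies in a member of the cover consisting of $\{x:x_i\neq a\}$ and $\{x:x_i\neq b\}$. But a non-empty set is contained in at most one $p_n$, so the $\pi$-base is not Lebesgue.
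\end{proof}

\subsection{Cap-Bases}

Every cap-basis of a non-empty space is Lebesgue, as each open cover is refined by a band and we may take this band as $\cE$. This strongly restricts the weight $w(X)$ in terms of the density $d(X)$.

\begin{thm}\label{Density}
If a $\Tone$ compactum $X$ has a Lebesgue basis then $w(X)\leq d(X)+\aleph_0$. In particular, a separable $\Tone$ compactum has a cap-basis iff it is second countable.
\end{thm}

\begin{proof}
Let $\Pi$ be a Lebesgue basis, let $D$ be dense and put $\kappa=|D|+\aleph_0$. For $H\in\Fin D$, the family $\Pi_H=\{p\in\Pi:p\cap H=\emptyset\}$ covers $X\setminus H$. We claim that, for every non-isolated $x$ and open $O\ni x$, there is $H\in\Fin(D\setminus\{x\})$ with
\begin{equation}\label{Star}
x\in p\in\Pi_H\qquad\Rightarrow\qquad p\subseteq O.
\end{equation}
Indeed, take $\cE$ for the cover $\{O,X\setminus\{x\}\}$. For each $e\in\cE$, the open set $e\setminus\{x\}$ is non-empty, so we can form $H$ by choosing a point of $D$ from each of these. No member of $\Pi_H$ contains a member of $\cE$, which gives \eqref{Star}.

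Let $\cN$ consist of the open singletons and the sets $\bigcup\{p\in\Pi_H:d\in p\}$, for $d\in D$ and $H\in\Fin(D\setminus\{d\})$. Then $|\cN|\leq\kappa$, and $\cN$ contains a neighbourhood basis at each point of $D$. For every $H\in\Fin D$ and every finite $\cN'\subseteq\cN$ covering $H$, choose a finite subcover of $\Pi_H\cup\cN'$. These subcovers have at most $\kappa$ members in total, and we claim they include a neighbourhood basis at each $x\notin D$.

Such an $x$ is not isolated. Given an open $O\ni x$, take $H$ as in \eqref{Star} and then $\cN'$ covering $H$ but not $x$. Some member of the chosen subcover contains $x$. It belongs to $\Pi_H$ and hence lies in $O$.

Thus $w(X)\leq\kappa$. The last assertion follows, as second countable $\Tone$ compacta have cap-bases \cite[Proposition 1.11]{BBV}.
\end{proof}

So $\beta\omega$ and the double arrow have no cap-basis. Neither does an uncountable set with the cofinite topology, which recovers \cite[Example 2.19]{BBV}.

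\subsection{Stone Spaces}

For zero-dimensional Hausdorff compacta, Proposition~\ref{Obstruction} has a converse.

\begin{thm}\label{Stone}
For any Stone space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is homeomorphic to the spectrum of a cap-determined poset.
\item $X$ is homeomorphic to the spectrum of a prime poset.
\item $X$ has a Lebesgue $\pi$-base.
\end{enumerate}
\end{thm}

\begin{proof}
Only (3)$\Rightarrow$(1) remains, and we may assume $X$ has at least two points. Let $\Pi$ be a Lebesgue $\pi$-base. A clopen set containing $p$ also contains the interior of $\cl(p)$, so we may assume all members of $\Pi$ are regular open.

We first choose distinct $t_\alpha\in\Pi$ recursively so that
\begin{equation}\label{Tree}
\beta<\alpha\qquad\Rightarrow\qquad t_\alpha\subseteq t_\beta\quad\text{or}\quad\cl(t_\alpha)\cap\cl(t_\beta)=\emptyset.
\end{equation}
Say $(t_\beta)_{\beta<\alpha}$ is not yet a $\pi$-base, so some non-empty clopen $O$ contains no $t_\beta$. Take $\cE$ for the cover $\{O,X\setminus O\}$. Every $t_\beta$ whose closure meets $O$ then contains a member of $\cE$. For each $e\in\cE$, the sets $t_\beta$ containing $e$ form a chain which decreases with $\beta$, by \eqref{Tree}.

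We treat these finitely many chains in turn, shrinking $O$ as we go. If $O$ lies in every member of the chain, we leave it alone. Otherwise let $t_\beta$ be the first member not containing $O$. As $t_\beta$ is regular open, we can replace $O$ by a non-empty clopen subset of $O\setminus\cl(t_\beta)$. Then $O$ lies in the earlier members of the chain and misses the closures of the rest. At the end, for every $\beta<\alpha$, the set $O$ lies in $t_\beta$ or misses $\cl(t_\beta)$. Any $t_\alpha\in\Pi$ contained in $O$ is new and satisfies \eqref{Tree}. The recursion must eventually stop, leaving a $\pi$-base $T\subseteq\Pi$.

Fix disjoint non-empty clopen sets $W_0$ and $W_1$, and let $V$ consist of the clopen sets containing at least one of them. This is a subbasis, as any clopen $U$ equals $(U\cup W_0)\cap(U\cup W_1)$. Order $\PP=T\cup V$ by inclusion. It is still Lebesgue, since we can add $W_0$ and $W_1$ to any $\cE$. We claim its caps are exactly its covers.

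Given a finite cover $C\subseteq\PP$, take $\cE$ for $C$. Shrinking the members of $\cE$, we may assume each belongs to $T$ and lies in a member of $C$. Then $C\cup\cE$ is a band refining $C$. By compactness, all covers are therefore caps.

Conversely, let $B$ be a band. No member of $T$ is disjoint from $\bigcup B$, so $\bigcup B$ is dense. Let $s_1,\dots,s_k$ be the maximal members of $B\cap T$, whose closures are pairwise disjoint by \eqref{Tree}. By density, these closures cover the clopen set $K=X\setminus\bigcup(B\cap V)$. Hence
\[K\cap\cl(s_i)=K\setminus\bigcup_{j\neq i}\cl(s_j)\]
is open, so it is contained in the regular open set $s_i$. Thus $B$ covers $X$, and so does every set that $B$ refines.

By Lemma~\ref{Recovery}, $X$ is homeomorphic to $\Sp\PP$ with $p$ corresponding to $p^\in$. As $\PP$ is ordered by inclusion, it is cap-determined.
\end{proof}

If the isolated points of a space are dense then their singletons form a Lebesgue $\pi$-base. So $\beta\omega$ is the spectrum of a cap-determined poset, despite having no cap-basis. Outside the zero-dimensional case there is a further obstruction.

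\begin{prp}\label{WallmanType}
If a Hausdorff compactification $X$ of the discrete space $\omega$ is the spectrum of a prime poset then $X$ has a subbasis of closed sets all of whose non-empty finite intersections meet $\omega$.
\end{prp}

\begin{proof}
Say $X=\Sp\PP$ with $\PP$ prime. For $z,p\in\PP$, let
\[m(z)=\min(z^\in\cap\omega),\qquad N_p=\{m(z):z\nleq p\},\qquad K_p=(X\setminus p^\in)\cup N_p.\]
Given a closed $C\subseteq p^\in$, apply Lemma~\ref{Small} to the family consisting of $\{p\}$ and all $A$ with $[A]\cap C=\emptyset$. If $z\nleq p$ and $m(z)\in C$ then $z$ is above some $e\in E$, so $m(z)\leq m(e)$. Thus $N_p\cap C$ is finite. As $X$ is regular, it follows that $K_p$ is closed.

The sets $K_p$ and $X\setminus p^\in$ differ only at isolated points. So the sets $K_p$, together with the sets $X\setminus\{n\}$ for $n\in\omega$, form a closed subbasis. Say $L=\bigcap_{p\in F}K_p\setminus H$ contains some $S\notin\omega$, where $F\subseteq\PP$ and $H\subseteq\omega$ are finite. Then $F\cap S=\emptyset$, and there is $A\in\Fin S$ with $[A]\cap H=\emptyset$. For $z$ as in Lemma~\ref{LowerBound}, we have $m(z)\in L\cap\omega$.
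\end{proof}

By Steiner's criterion \cite{Steiner}, a compactification with such a subbasis is of Wallman type. Ul'janov \cite{Uljanov} showed that if $2^{\aleph_0}\geq\aleph_2$ then some Hausdorff compactification of $\omega$ is not of Wallman type. Hence Theorem~\ref{Stone} fails for general Hausdorff compacta whenever the continuum hypothesis fails.

\section{Complexity}\label{Complexity}

Lastly we determine when the infinite sets in the definition of fitness can be eliminated. An axiom that quantifies only over finite subsets of countable posets defines a Borel set of relations, so we ask when the hom-sets are Borel.

\begin{center}
\textbf{From here on $\PP$ and $\QQ$ are countable posets.}
\end{center}

We view $\mathbf{T}_\PP^\QQ$ as a subset of the compact metrisable space $2^{\QQ\times\Fin\PP}$. Our reference for descriptive set theory is \cite{Kechris}, and completeness refers to Borel reductions.

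\subsection{Upper Bounds}

Capping is witnessed by finite subfamilies. So, for fixed $\cB\subseteq\Fin\QQ$, the condition `$\dot G\cup\cB^\sqsupset$ is capping' is open in the pair $(G,\sqsupset)$, and hence
\begin{equation}\label{Gdelta}
\{{\sqsupset}:\{A\}\precsim\cB^\sqsupset\}\quad\text{is }G_\delta,
\end{equation}
for each $A\in\Fin\PP$. It follows that the refiners form a $G_\delta$ set, the saturated relations form an $F_{\sigma\delta}$ set and the fit relations form a coanalytic set. Thus $\mathbf{T}_\PP^\QQ$ is always coanalytic.

An \emph{implication} is a condition on sets $R\subseteq\QQ$ of the form
\begin{equation}\label{Implication}
B\subseteq R\qquad\Rightarrow\qquad\exists B'\in\cB\ (B'\subseteq R),
\end{equation}
where $B\in\Fin\QQ$ and $\cB\subseteq\Fin\QQ$. Give $\mathsf{P}\QQ$ the topology generated by the sets $\{R:q\in R\}$. A subspace defined by countably many implications is $\mathbf{\Pi}^0_2$ and hence \emph{quasi-Polish}, and closed subspaces of quasi-Polish spaces are Baire. Both facts are from \cite{deBrecht1}.

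\begin{prp}\label{Upper}
If all closed subspaces of $\Sp\QQ$ are Baire then $\Sp\QQ$ is defined in $\mathsf{P}\QQ$ by countably many implications, and $\mathbf{T}_\PP^\QQ$ is $F_{\sigma\delta}$, for every countable $\PP$.
\end{prp}

\begin{proof}
Fix $q\in\QQ$. By \eqref{Minimal}, $q^\in$ is the union of the countably many closed sets $\Sp\QQ\setminus H^\in$, where $H$ is finite and $H\cup\{q\}$ is a cap. We recursively choose such sets $H_\alpha$, along with $B_\alpha\in\Fin\QQ$. At stage $\alpha$, consider the closed set $Z_\alpha=\Sp\QQ\setminus\bigcup_{\beta<\alpha}[B_\beta]$. If it meets $q^\in$ then, as it is Baire, we can arrange that
\[\emptyset\neq[B_\alpha]\cap Z_\alpha\subseteq\Sp\QQ\setminus H_\alpha^\in.\]
The sets $B_\alpha$ are distinct, so we reach a countable $\gamma$ with $Z_\gamma\cap q^\in=\emptyset$. Every $R\in\Sp\QQ$ then satisfies
\begin{align}
q\in R\quad&\Rightarrow\quad\exists\alpha<\gamma\ (B_\alpha\subseteq R),\label{First}\\
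B_\alpha\cup\{h\}\subseteq R\quad&\Rightarrow\quad\exists\beta<\alpha\ (B_\beta\subseteq R),\qquad\text{for }\alpha<\gamma\text{ and }h\in H_\alpha.\label{Second}
\end{align}
Collect these implications for all $q$, and add the implications saying that $R$ meets each finite cap.

Any $R$ satisfying all of them is a selector. If $q\in R$, take the least $\alpha$ with $B_\alpha\subseteq R$, which exists by \eqref{First}. Then $H_\alpha\cap R=\emptyset$, by \eqref{Second}. So $R$ is minimal, by \eqref{Minimal}, and our implications define $\Sp\QQ$.

By Proposition~\ref{Fit}, a saturated relation lies in $\mathbf{T}_\PP^\QQ$ iff $S^\sqsubset$ satisfies these implications, for all $S\in\Sp\PP$. By \eqref{Preimage2}, all $S^\sqsubset$ satisfy \eqref{Implication} iff
\[\forall A\in\Fin\PP\ (A\in\{B\}^\sqsupset\ \Rightarrow\ \{A\}\precsim\cB^\sqsupset).\]
The hypothesis here is clopen in $\sqsupset$, so this is a $G_\delta$ condition, by \eqref{Gdelta}. As saturation is $F_{\sigma\delta}$, so is $\mathbf{T}_\PP^\QQ$.
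\end{proof}

\subsection{Lower Bounds}

Let $\BB$ be the $\omega$-poset $2^{<\omega}$, with longer sequences lower down. We identify $\Sp\BB$ with the Cantor space $2^\omega$, so each $[A]$ is clopen. The next proof adapts the classical Cantor scheme and tree coding behind Hurewicz's theorems (see \cite[\S21.F and \S27.B]{Kechris}).

\begin{prp}\label{Lower}
If $\Sp\QQ$ has a closed subspace that is not Baire then $\mathbf{T}_\BB^\QQ$ is complete coanalytic.
\end{prp}

\begin{proof}
Let $Z$ be such a subspace. Some non-empty relatively open $W\subseteq Z$ is covered by an increasing sequence $(N_n)$ of closed sets that are nowhere dense in $Z$. Enumerate $\QQ$ as $(q_n)$.

For $s\in2^{<\omega}$, we choose $T_s\in Z$ and $B_s\in\Fin T_s$, starting with $[B_\emptyset]\cap Z\subseteq W$. Given these for $s$ of length $n$, put
\[T_{s0}=T_s\qquad\text{and}\qquad B_{s0}=B_s\cup(T_s\cap\{q_0,\dots,q_n\}).\]
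Also choose $T_{s1}\in([B_s]\cap Z)\setminus N_n$ and a finite $B_{s1}$ with $B_s\subseteq B_{s1}\subseteq T_{s1}$ and $[B_{s1}]\cap N_n=\emptyset$. For $x\in2^\omega$, let $g(x)=\bigcup_nB_{x|n}$. We claim that
\begin{equation}\label{Rational}
g(x)\in\Sp\QQ\qquad\Leftrightarrow\qquad x\text{ has only finitely many $1$s}.
\end{equation}
If $x$ is $s$ followed by zeros then $g(x)=T_s$. Now say $x$ has infinitely many $1$s and $g(x)\in\Sp\QQ$. Each finite subset of $g(x)$ is contained in some $T_{x|n}\in Z$, so $g(x)\in\cl(Z)=Z$. As $B_\emptyset\subseteq g(x)$, it follows that $g(x)\in W$. Hence $g(x)\in N_n$, for some $n$ with $x(n)=1$. This contradicts $g(x)\in[B_{x|(n+1)}]$, proving \eqref{Rational}.

Code a non-empty sequence $(n_0,\dots,n_j)$ in $\omega$ by the word $0^{n_0}1\cdots0^{n_j}1$. For a tree $\tau$ on $\omega$, define $k_\tau\colon2^\omega\to2^\omega$ by
\[k_\tau(x)(i)=1\qquad\Leftrightarrow\qquad x|(i+1)\text{ codes a member of }\tau.\]
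Then $k_\tau(x)$ is jointly continuous in $\tau$ and $x$. Moreover, $\tau$ has an infinite branch iff some $k_\tau(x)$ has infinitely many $1$s. Define
\[q\sqsupset_\tau A\qquad\Leftrightarrow\qquad\forall x\in[A]\ (q\in g(k_\tau(x))).\]
The set of pairs $(\tau,x)$ with $q\in g(k_\tau(x))$ is open. As $[A]$ is compact, $q\sqsupset_\tau A$ is an open condition on $\tau$, so $\tau\mapsto{\sqsupset_\tau}$ is Borel. Also $\Op(q^{\sqsupset_\tau})=\{x:q\in g(k_\tau(x))\}$, so $\sqsupset_\tau$ is saturated and $x^{\sqsubset_\tau}=g(k_\tau(x))$.

By Proposition~\ref{Fit} and \eqref{Rational}, ${\sqsupset_\tau}\in\mathbf{T}_\BB^\QQ$ iff $\tau$ is well-founded. The well-founded trees form a complete coanalytic set \cite[Theorem 27.1]{Kechris}.
\end{proof}

\subsection{The Dichotomy}

To see that this lower bound is not an artefact of our morphisms, we use a notion that does not mention posets. A \emph{Borel parametrisation} of the continuous maps $2^\omega\to Y$ consists of a standard Borel space $\Lambda$ and a map $e\colon\Lambda\times2^\omega\to Y$ such that preimages of open sets are Borel and the maps $e(\lambda,\cdot)$ are exactly the continuous ones.

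\begin{thm}\label{Dichotomy}
Let $Y$ be a second countable $\Tone$ compactum and let $\QQ$ be any countable poset with spectrum $Y$. The following are equivalent.
\begin{enumerate}
\item $Y$ is quasi-Polish.
\item Every closed subspace of $Y$ is Baire.
\item $\mathbf{T}_\PP^\QQ$ is $F_{\sigma\delta}$, for every countable poset $\PP$.
\item The continuous maps $2^\omega\to Y$ have a Borel parametrisation.
\end{enumerate}
If these fail then $\mathbf{T}_\BB^\QQ$ is complete coanalytic.
\end{thm}

\begin{proof}
We noted (1)$\Rightarrow$(2) above, and Proposition~\ref{Upper} shows that (2) implies both (1) and (3). If (3) holds then $\Lambda=\mathbf{T}_\BB^\QQ$ and $e(\sqsupset,x)=x^\sqsubset$ witness (4).

Assume (4) and let $\sqsupset_\lambda$ be the morphism corresponding to $e(\lambda,\cdot)$. The set of $\lambda$ for which $q\sqsupset_\lambda A$ fails is the projection of
\[\{(\lambda,x):x\in[A]\text{ and }e(\lambda,x)\notin q^\in\}.\]
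This is a Borel set with compact sections, so its projection is Borel, by Novikov's theorem \cite[Theorem 28.8]{Kechris}. Thus $\lambda\mapsto{\sqsupset_\lambda}$ is Borel and its range $\mathbf{T}_\BB^\QQ$ is analytic. Complete coanalytic sets are not analytic, so Proposition~\ref{Lower} gives (2). That proposition also gives the last assertion.
\end{proof}

The equivalence of (1) and (2) also follows from de Brecht's generalisation of Hurewicz's theorem \cite{deBrecht2}. What Theorem~\ref{Dichotomy} adds is that this is the exact limit of any Borel description of continuous maps.

\begin{xpl}
A convergent sequence with two limits is a non-Hausdorff $\Tone$ compactum satisfying (2), as isolated points are dense in each of its subspaces. On the other hand, $\omega$ with the cofinite topology is not Baire. So already for one fixed pair of $\omega$-posets, no first order condition, nor even an $L_{\omega_1\omega}$ condition, defines the morphisms.

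Sobriety does not help either. Add a point $\infty$ to the rationals, whose open neighbourhoods are the cofinite sets containing it. The result is a second countable $\Tone$ compactum. It is sober, since an irreducible closed set contains at most one rational and is therefore finite. But the rationals form a meagre open subset, so the conditions of Theorem~\ref{Dichotomy} fail.
\end{xpl}

\begin{thebibliography}{99}

\bibitem{BBV} A.~Barto\v{s}, T.~Bice and A.~Vignati, \emph{Constructing compacta from posets}, arXiv:2307.01143.

\bibitem{BBV2} A.~Barto\v{s}, T.~Bice and A.~Vignati, \emph{Generic compacta from relations between finite graphs: theory building and examples}, arXiv:2408.15228.

\bibitem{BK} T.~Bice and W.~Kubi\'s, \emph{Wallman duality for semilattice subbases}, arXiv:2002.05943.

\bibitem{Caramello} O.~Caramello, \emph{Gelfand spectra and Wallman compactifications}, arXiv:1204.3244.

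\bibitem{deBrecht1} M.~de~Brecht, \emph{Quasi-Polish spaces}, Ann. Pure Appl. Logic \textbf{164} (2013), 356--381.

\bibitem{deBrecht2} M.~de~Brecht, \emph{A generalization of a theorem of Hurewicz for quasi-Polish spaces}, arXiv:1711.09326.

\bibitem{GPV} M.~Gehrke, E.~Pozzan and M.~Viale, \emph{Reflecting compact $T_1$-spaces into bounded distributive lattices}, arXiv:2411.13482.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Malicki1} M.~Malicki, \emph{A logic of co-valuations}, arXiv:2511.01011.

\bibitem{Malicki2} M.~Malicki, \emph{Rokhlin properties in homeomorphism groups of compact metric spaces}, arXiv:2608.10960.

\bibitem{Maruyama} Y.~Maruyama, \emph{Topological duality via maximal spectrum functor}, Comm. Algebra \textbf{48} (2020).

\bibitem{Steiner} E.~F.~Steiner, \emph{Wallman spaces and compactifications}, Fund. Math. \textbf{61} (1968), 295--304.

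\bibitem{Uljanov} V.~M.~Ul'janov, \emph{Solution of a basic problem on compactifications of Wallman type}, Soviet Math. Dokl. \textbf{18} (1977), 567--571.

\bibitem{Wallman} H.~Wallman, \emph{Lattices and topological spaces}, Ann. of Math. (2) \textbf{39} (1938), 112--126.

\end{thebibliography}

\end{document}
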